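\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\LP}{\textsf{LIFO-PO}}
\newcommand{\Lc}{\mathsf{L}}
\newcommand{\Pwc}{\Pi_{\mathrm{wc}}}
\newcommand{\Pall}{\Pi_{\mathrm{all}}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\done}{\hfill$\blacksquare$\par\smallskip}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{proposition}{\textbf{Proposition}}
\newtheorem{lemma}{\textbf{Lemma}}

\begin{document}

\title{Optimal Scheduling and Discarding for\\ Quantum Teleportation with Noisy Memories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A node that teleports qubits or swaps entanglement must keep whichever of its two inputs arrives first in a noisy memory. Chandra, Dai and Towsley modeled such a node as a double queue. They proved that Last In First Out service with pushout maximizes average fidelity among work conserving policies that discard only on overflow. In this work, we allow arbitrary discarding and determine the exact trade-off between throughput and fidelity. For Poisson arrivals, any buffer sizes and any convex decay of fidelity, we prove that every causal work conserving policy is dominated by Last In First Out service with pushout and one fixed cutoff per buffer. A single scalar balance condition gives the optimal cutoffs, and the frontier has an explicit parametrization. Cutoffs can strictly improve fidelity at no cost in throughput. We then compare cutoff policies with all policies, including those that idle and know the future. At equal fidelity, a cutoff policy retains more than half of the throughput of any policy. Lastly, for a symmetric repeater at equal throughput, its loss of fidelity is less than twice that of any policy.
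\end{abstract}

\section{Introduction}
Transmission through optical fiber falls exponentially with distance, and an unknown quantum state cannot be amplified. Quantum networks therefore move qubits by teleportation, which consumes an Einstein--Podolsky--Rosen (EPR) pair shared by the two ends. EPR pairs are produced at random times, and so are the requests that use them. One has to wait for the other in a quantum memory, where it loses fidelity. A repeater is in the same position when it holds a pair from one link until the other link succeeds.

The node controls this loss by deciding which stored qubits to use and which to give up. Chandra, Dai and Towsley \cite{CDT} showed that Last In First Out service with pushout (\LP) maximizes average fidelity among work conserving policies that discard only when a buffer overflows. All such policies have the same throughput, so their theorem describes one operating point. They set early discards aside and leave time-outs as future work. Once early discards are allowed, the best decision could depend on the ages of all stored qubits. Dropping one qubit changes which others are used, and emptying one buffer lets the other start to fill.

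In this paper, we show that no such dependence is needed. Given any causal work conserving policy, we construct two fixed cutoffs with which \LP{} has the same throughput and at least the same average fidelity (Theorem~\ref{th:dom}). The same two cutoffs work for every convex noise model. We then identify the optimal cutoffs at each throughput (Theorem~\ref{th:front}). Let $T_i$ be the time a qubit would wait in buffer $i$ under \LP, and let $F_i$ be its fidelity as a function of that wait. Finite optimal cutoffs $\tau_r,\tau_e$ for requests and EPR pairs satisfy
\begin{equation}\label{eq:balance}
\E\,F_r(\min\{T_r,\tau_r\})=\E\,F_e(\min\{T_e,\tau_e\}).
\end{equation}

We also consider policies that idle, meaning that they hold a request and an EPR pair without matching them. An example shows that idling can help, so work conservation cannot be dropped from our exact results or from that of \cite{CDT}. We do not find the optimum over idling policies, but we prove that cutoff policies come within explicit constant factors of it, even if those policies know all future arrivals (Theorem~\ref{th:all}). The proofs rest on one inequality that links a sample path bound for each buffer to the rate at which the other buffer is served.

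\subsection{Related work}
The closest work after \cite{CDT} is by Mai, La and Battou \cite{MLB}, building on \cite{MLBAN}. They fix a matching discipline and optimize two holding times under fidelity constraints. With one memory per link, they reduce the mean fidelity problem to an exact convex program. With several memories, they approximate cutoffs by exponential lifetimes and optimize numerically, and LIFO has the best mean fidelity of the three disciplines they evaluate. Their model includes latencies and state dependent generation rates, which ours does not. Our analysis is exact for all buffer sizes, and it proves optimality against history dependent policies.

Khatri \cite{Khatri} proves that a cutoff is optimal in steady state for a single elementary link. For chains with one memory per link, \cite{LCE} optimizes cutoffs, while \cite{IVSW,CKN} compute policies of minimum delivery time numerically. Vedantam and Jagannathan \cite{VJ} show that, without distillation, immediate swapping maximizes the rate of one repeater with unlimited memory under a hard age limit. Youngest first service in chains is analyzed in \cite{Andrade}. These works do not give the throughput and average fidelity frontier of a node with several memories.

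In classical queues, the optimality of LIFO for convex rewards is well known \cite{SS,KTC}, and LIFO with pushout or time-outs is analyzed in \cite{DH}. Our Lemma~\ref{lem:path} adapts the interchange arguments of this literature and of \cite{CDT}. Bounding all policies by linear inequalities follows the achievable region method \cite{CM}. Stack matchings on a line are compared with offline matchings in \cite{Dyck}, and averaging over shifted windows is a standard way to bound matching costs \cite{Charikar}.

\section{System model}
We use the node model of \cite{CDT}. Requests (type $r$) and EPR pairs (type $e$) arrive as independent Poisson processes with rates $\lambda_r,\lambda_e>0$. We refer to both as qubits. Throughout, $i$ denotes one type and $j$ the other. We write $\Lambda=\lambda_r+\lambda_e$ and $\lambda_{\min}=\min\{\lambda_r,\lambda_e\}$.

\subsection{Memory Model}
Buffer $i$ has room for $B_i\in\{1,2,\ldots,\infty\}$ qubits, and both buffers are empty at time $0$. A \emph{match} consumes one qubit of each type and takes no time. A qubit that is matched or discarded at the moment it arrives needs no room.

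\subsection{Fidelity loss of a match}
Matching a request of age $u$ with an EPR pair of age $u'$ gives fidelity $F(u,u')\in[0,1]$, which is nonincreasing in each argument. Let $F_r(u)=F(u,0)$, $F_e(u)=F(0,u)$ and $F_0=F(0,0)$. We assume that $F_r$ and $F_e$ are continuous, convex and strictly decreasing, and we write $F_i(\infty)$ for their limits. This covers a constant plus any positive combination of decaying exponentials. The functions used in \cite{CDT} for teleporting $|+\rangle$ are
\begin{equation}\label{eq:cdt}
F_r(u)=\frac{1+e^{-\Gamma_r u}}{2},\qquad F_e(u)=\frac{2+e^{-2\Gamma_e u}}{3}.
\end{equation}
The node is \emph{symmetric} if $\lambda_r=\lambda_e=\lambda$, $B_r=B_e=B$ and $F_r=F_e=f$.

\subsection{Policies}
A policy decides, possibly at random, which qubits to match or discard and when. Let $\Pall$ be the set of all policies that respect the buffer sizes, including those that see future arrivals. Let $\Pwc$ be the set of policies that are
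\begin{itemize}
\item \emph{causal}: decisions up to any time depend only on arrivals up to that time and on independent randomness, and
\item \emph{work conserving}: after the decisions at any instant, at least one buffer is empty.
\end{itemize}
A policy in $\Pwc$ may discard any qubit at any time, including an arriving one. The class $\Pi$ of \cite{CDT} permits discards only on overflow.

A match has \emph{type $i$} if its type $i$ qubit arrived first. We write it as $(a,d)$, where $a<d$ are the two arrival times, and call $d-a$ its \emph{gap}. The earlier qubit occupies buffer $i$ throughout $[a,d)$. The fidelity of the match is at most $F_i(d-a)$. A work conserving policy makes the match at time $d$, so equality holds.

Fix a policy $\pi$ and a horizon $t>0$. Let $\nu_i(A)$ be $1/t$ times the expected number of type $i$ matches made by time $t$ with gap in $A$. Let $R_i$ be the total mass of $\nu_i$. The \emph{throughput} is $R=R_r+R_e$. The \emph{average fidelity} $\bar F$ is the expected sum of the fidelities divided by the expected number of matches. Thus
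\begin{equation}\label{eq:RF}
R\bar F\le\int F_r\,d\nu_r+\int F_e\,d\nu_e,
\end{equation}
with equality in $\Pwc$. We write $R^\pi(t)$ and $\bar F^\pi(t)$ when the policy and horizon matter. The number of matches is at most the smaller of the two arrival counts, so $R^\pi(t)<\lambda_{\min}$.

\section{Double Queue Model}
In this section, we define cutoff policies and compute their performance. For $\tau_r,\tau_e\in[0,\infty]$, the policy $\Lc(\tau_r,\tau_e)$ matches each arrival with the youngest stored qubit of the other type. If there is none, it stores the arrival, pushing out the oldest qubit when the buffer is full. It discards a type $i$ qubit whose age reaches $\tau_i$. Thus $\Lc(\infty,\infty)$ is \LP.

For a type $i$ arrival at time $a$, consider the walk that starts at $1$, goes up by one at each later type $i$ arrival, and goes down by one at each later type $j$ arrival. Let $T_a$ be the time it takes to reach $0$. Set $T_a=\infty$ if it reaches $B_i+1$ first or never reaches $0$. The variable $T_a$ depends only on arrivals after $a$ and is defined whatever the policy. Let $T_i$ have the same law, with density $h_i$ on $(0,\infty)$, and put
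\[
H_i(\tau)=\int_0^\tau h_i(u)\,du,\qquad P_i=H_i(\infty).
\]

Now take any $\pi\in\Pwc$. Let $S_i$ be the set of type $i$ arrivals in $[0,t]$ that are not matched on arrival. The other type $i$ arrivals are exactly the later members of type $j$ matches, so $\E|S_i|=t(\lambda_i-R_j)$. Whether an arrival $a$ belongs to $S_i$ is decided at time $a$, and $T_a$ is independent of the history up to $a$ by the strong Markov property. Hence, for bounded measurable $\phi$,
\begin{equation}\label{eq:wald}
\frac1t\,\E\sum_{a\in S_i,\ T_a<\infty}\phi(T_a)=(\lambda_i-R_j)\int_0^\infty\phi\,h_i .
\end{equation}

\begin{proposition}\label{prop:perf}
Let $p_i=H_i(\tau_i)$ and $m_i=\int_0^{\tau_i}F_ih_i$. Suppose $p_rp_e<1$, and let
\begin{equation}\label{eq:x}
x_i=\frac{\lambda_i-\lambda_jp_j}{1-p_rp_e}.
\end{equation}
Under $\Lc(\tau_r,\tau_e)$, as $t\to\infty$, we have $\lambda_i-R_j\to x_i$ and $\int\phi\,d\nu_i\to x_i\int_0^{\tau_i}\phi\,h_i$ for bounded measurable $\phi$. In particular, in the limit,
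\begin{equation}\label{eq:perf}
R=x_rp_r+x_ep_e,\qquad R\bar F=x_rm_r+x_em_e .
\end{equation}
\end{proposition}

\emph{Proof.} While a qubit $a\in S_i$ is stored, each type $i$ arrival is placed above it and each type $j$ arrival takes the top qubit. The qubits above $a$ are younger, so none expires or is pushed out before it. Its position therefore follows the walk. Almost surely, it is matched exactly when $T_a$ is finite and at most $\tau_i$, and the match occurs at time $a+T_a$.

The expected number of such matches that fall after $t$ is at most $\lambda_i\int_0^t\Prob(u<T_i<\infty)\,du=o(t)$. By \eqref{eq:wald},
\[
\int\phi\,d\nu_i=(\lambda_i-R_j)\int_0^{\tau_i}\phi\,h_i+o(1).
\]
Taking $\phi=1$ gives the two equations $R_i=(\lambda_i-R_j)p_i+o(1)$. They are nonsingular when $p_rp_e<1$, and solving them gives \eqref{eq:x}. \done

If the rates, buffer sizes and cutoffs of the two types agree, then $R_r=R_e$ by symmetry. The proof then gives $x_i=\lambda/(1+p)$ with $p=p_r=p_e$, even when $p=1$. From now on, the throughput and fidelity of a cutoff policy mean their limits as $t\to\infty$. We write $R_{\max}$ for the throughput of \LP. No policy exceeds it in the long run (Lemma~\ref{lem:window}).

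\section{Single Queue Models}
In this section, we record the law of $T_i$. It is a classical first passage time \cite{Feller,DH}, and its density at $u$ is $\lambda_j$ times the probability that the walk is at $1$ at time $u$ and has not been absorbed.

\subsection{Finite buffer LIFO with pushout and cutoff}
The generator of the walk on $\{1,\ldots,B_i\}$ is diagonally similar to the symmetric tridiagonal matrix with diagonal entries $-\Lambda$ and off-diagonal entries $\sqrt{\lambda_r\lambda_e}$. Its sine eigenvectors give $h_i(u)=\sum_{k=1}^{B_i}\omega_ke^{-\sigma_ku}$, where
\begin{align*}
\omega_k&=\frac{2\lambda_j}{B_i+1}\sin^2\frac{k\pi}{B_i+1},\\
\sigma_k&=\Lambda-2\sqrt{\lambda_r\lambda_e}\,\cos\frac{k\pi}{B_i+1}.
\end{align*}
Therefore
\[
\int_0^\tau e^{-su}h_i(u)\,du=\sum_{k=1}^{B_i}\omega_k\frac{1-e^{-(\sigma_k+s)\tau}}{\sigma_k+s},
\]
which gives $p_i$ and $m_i$ in closed form for exponential noise. With $\rho_i=\lambda_i/\lambda_j$, the gambler's ruin formula gives
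\[
P_i=\frac{1+\rho_i+\cdots+\rho_i^{B_i-1}}{1+\rho_i+\cdots+\rho_i^{B_i}} .
\]

\subsection{Infinite buffer LIFO with cutoff}
Here $T_i$ is an M/M/1 busy period, so $P_i=\min\{1,1/\rho_i\}$ and
\begin{equation}\label{eq:bessel}
h_i(u)=\frac{e^{-\Lambda u}}{u\sqrt{\rho_i}}\,I_1\big(2u\sqrt{\lambda_r\lambda_e}\big),
\end{equation}
where $I_1$ is the modified Bessel function.

In both models, $H_i$ is continuous and strictly increasing. Also $P_i=1$ exactly when $B_i=\infty$ and $\lambda_i\le\lambda_j$. We call the node \emph{critical} if $P_r=P_e=1$, that is, if both buffers are infinite and the rates are equal.

\section{Optimality of LIFO-PO with Cutoffs}
We now compare cutoff policies with all other policies. Complete proofs are in the Appendix. Let $\Cc$ be the set of nonnegative, continuous, convex, nonincreasing functions on $[0,\infty)$.

\begin{theorem}\label{th:dom}
Let $\pi\in\Pwc$ and $t>0$, with associated $\nu_i$ and $R_i$. There are cutoffs satisfying
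\[
H_i(\tau_i)=\frac{R_i}{\lambda_i-R_j},\qquad i\in\{r,e\}.
\]
The policy $\Lc(\tau_r,\tau_e)$ has the same rates $R_r,R_e$, and its limiting measures $\nu_i^\Lc$ satisfy
\[
\int\phi\,d\nu_i\le\int\phi\,d\nu_i^\Lc,\qquad\phi\in\Cc,\ i\in\{r,e\}.
\]
In particular, its average fidelity is at least $\bar F^\pi(t)$.
\end{theorem}

\emph{Proof sketch.} While a work conserving policy holds a type $i$ qubit, every type $i$ arrival belongs to $S_i$. On each such stretch of time, an interchange argument bounds the total reward by the sum of $\phi(T_a)$ over these arrivals. With \eqref{eq:wald}, this gives
\begin{equation}\label{eq:key}
\int\phi\,d\nu_i\le(\lambda_i-R_j)\int_0^\infty\phi\,h_i,\qquad\phi\in\Cc .
\end{equation}
The theorem follows by applying \eqref{eq:key} to $(\phi-\phi(\tau_i))^+$.

For a causal policy in $\Pi$, the rates converge to those of \LP, and letting $t\to\infty$ recovers the fidelity bound of \cite{CDT}. The cutoffs in Theorem~\ref{th:dom} do not depend on the noise. They therefore improve several measures at once, such as the bit and phase error rates when both are concave and nondecreasing in the gap.

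Next we find the best cutoffs. For $\tau\in[0,\infty]$, define
\begin{align*}
\psi_i(\tau)&=\E\,F_i(\min\{T_i,\tau\})\\
&=\int_0^\tau F_ih_i+(1-H_i(\tau))F_i(\tau).
\end{align*}
This function is continuous and strictly decreasing, with $\psi_i(0)=F_0$. For $v<F_0$, let
\[
\tau_i(v)=\begin{cases}\psi_i^{-1}(v),& v>\psi_i(\infty),\\ \infty,& v\le\psi_i(\infty).\end{cases}
\]
If $P_r,P_e<1$, let $v_0=\min_i\psi_i(\infty)$. Otherwise, let $v_0=\max\{\psi_i(\infty):P_i=1\}$. Let $V=[v_0,F_0)$, with $v_0$ removed if the node is critical. For $v\in V$, let $R(v)$ and $\bar F(v)$ be given by \eqref{eq:perf} for the policy $\Lc(\tau_r(v),\tau_e(v))$.

\begin{theorem}\label{th:front}
For every $v\in V$, $\pi\in\Pwc$ and $t>0$,
\[
R^\pi(t)\ge R(v)\quad\Longrightarrow\quad\bar F^\pi(t)\le\bar F(v).
\]
The same holds for every limit point of $(R^\pi(t),\bar F^\pi(t))$ as $t\to\infty$. Moreover, $R(v)$ takes every value in $(0,R_{\max})$, and $R(v_0)=R_{\max}$ if the node is not critical.
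\end{theorem}

\emph{Proof sketch.} We charge a price $\theta$ per match and assign a value $c_i$ to a fresh type $i$ qubit. A match of type $i$ uses up a fresh type $j$ qubit, so it is worthwhile only if its fidelity exceeds $\theta+c_j$. Condition \eqref{eq:balance} makes one price consistent with both cutoffs. Adding the two inequalities \eqref{eq:key} then cancels all terms that depend on $\pi$, and the cutoff policy attains the resulting bound.

The curve $(R(v),\bar F(v))$ is thus the exact frontier of $\Pwc$. We write it as $\bar F=F^*(R)$. At a symmetric node the two cutoffs are equal. Dropping the subscripts, we obtain
\begin{equation}\label{eq:sym}
F^*(R)=\frac1p\int_0^\tau f\,h,\qquad H(\tau)=p=\frac{R}{2\lambda-R}.
\end{equation}

The last theorem removes both causality and work conservation.

\begin{theorem}\label{th:all}
Let $\pi\in\Pall$.
\begin{itemize}
\item[(a)] Fix $t$ with $R=R^\pi(t)>0$. Some cutoff policy has average fidelity at least $\bar F^\pi(t)$ and throughput $\kappa R$, where
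\[
\kappa=\frac{\lambda_{\min}}{\lambda_{\min}+R}>\frac12 .
\]
At a symmetric node, one may take $\kappa=2\lambda/(2\lambda+R)>2/3$.
\item[(b)] At a symmetric node, let $(R,\bar F)$ be a limit point of $(R^\pi(t),\bar F^\pi(t))$ with $0<R<\lambda$. Then
\[
F_0-F^*(R)\le\frac{2\lambda}{2\lambda-R}\,(F_0-\bar F).
\]
\end{itemize}
\end{theorem}

The factor in (b) is less than $2$. All the factors tend to $1$ as $R\to0$.

\emph{Proof sketch.} Every policy satisfies \eqref{eq:key} with $\lambda_i$ in place of $\lambda_i-R_j$. Scaling its measures by $\kappa$ restores \eqref{eq:key}, which gives (a). For (b), no policy makes more matches inside a time window than \LP{} started empty. This forces every policy to use long gaps at a certain rate. A renewal equation compares that rate with the one for the cutoff policy.

\section{Results}
We first show that \LP{} can be strictly improved without losing throughput. Suppose that $\lambda_r<\lambda_e$ and $B_r=\infty$. Then $P_r=1$, and $\Lc(\infty,\tau_e)$ has throughput $\lambda_r$ for every $\tau_e$. By Theorem~\ref{th:front}, the best cutoff corresponds to $v_0=\E F_r(T_r)$. It is finite whenever $v_0>\psi_e(\infty)$, which holds for \eqref{eq:cdt} once $\Gamma_r$ is small enough. In that case, put $y=F_e(\tau_e(v_0))$. Equation \eqref{eq:dual} in the Appendix gives
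\[
F^*(\lambda_r)=y+\frac{\lambda_e}{\lambda_r}(v_0-y).
\]
Evaluating the same equation for \LP{} shows that it falls short of this value by
\[
\frac{\lambda_e-\lambda_r}{\lambda_r(1-P_e)}\int_{\tau_e(v_0)}^\infty(y-F_e)\,h_e>0 .
\]

The gain is easy to evaluate at light load. As $\lambda_r\to0$, $T_r$ tends in law to an exponential variable $A$ with rate $\lambda_e$. Also $h_e(u)/\lambda_r\to e^{-\lambda_eu}$ in $L^1$, since this function is at least $e^{-\Lambda u}$ and has integral at most $1/\lambda_e$. By \eqref{eq:perf}, the fidelity of $\Lc(\infty,\tau_e)$ tends to
\[
\E[F_e(A);A\le\tau_e]+\Prob(A>\tau_e)\,\E F_r(A).
\]
Take \eqref{eq:cdt} with $\Gamma_r=\Gamma_e=\Gamma$. To first order in $\Gamma/\lambda_e$, the infidelity is $2\Gamma/(3\lambda_e)$ for \LP. For $\tau_e=3/(4\lambda_e)$ it is $(1-e^{-3/4})$ times as large. The cutoff thus removes about $47\%$ of the infidelity while every request is still served.

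We next show that idling can help. Take \eqref{eq:cdt} with $\lambda_r=\lambda_e=\lambda$ and $B_r=B_e=1$, and let $\Gamma_r\to\infty$ and $\Gamma_e\to0$. Then $R_{\max}=2\lambda/3$. The frontier at this rate is attained by \LP, half of whose matches have each type, so $F^*(R_{\max})\to3/4$. Now consider the following causal policy.
\begin{itemize}
\item An arriving request takes the stored EPR pair if there is one. Otherwise it is stored, replacing any stored request.
\item An arriving EPR pair is stored if its buffer is empty, even when a request is waiting. Otherwise it serves the waiting request if there is one, and replaces the stored pair if there is not.
\end{itemize}
The occupancies $(0,0),(1,0),(1,1),(0,1)$ of the request and EPR buffers have stationary probabilities $\frac16,\frac13,\frac16,\frac13$. Fresh requests are matched at rate $\lambda/2$, with mean fidelity tending to $1$. Stored requests are matched at rate $\lambda/6$, with mean fidelity tending to $1/2$. The throughput is again $2\lambda/3$, and the average fidelity tends to $7/8$.

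\subsection{Application to one repeater node}
For a repeater, the two types are EPR pairs from its two links. With identical links and dephasing memories, the node is symmetric with $f(u)=(1+e^{-2\Gamma u})/2$ \cite{CDT}. Its frontier is \eqref{eq:sym}. The optimal cutoff for a target throughput does not depend on $\Gamma$, and by Theorem~\ref{th:all} no policy halves the resulting infidelity.

Let $B=\infty$. The Laplace transform of \eqref{eq:bessel} shows that \LP{} has infidelity
\[
\frac{\sqrt{\Gamma^2+2\lambda\Gamma}-\Gamma}{2\lambda}\sim\sqrt{\frac{\Gamma}{2\lambda}},\qquad\Gamma\to0 .
\]
At throughput $(1-\epsilon)\lambda$, the cutoff is finite and the infidelity is at most $\Gamma\,\E[T\mid T\le\tau]$. This bound is asymptotically exact as $\Gamma\to0$. Giving up any fixed fraction of the throughput therefore changes the order of the infidelity from $\sqrt\Gamma$ to $\Gamma$.

For the constant, use $h(u)\sim(4\pi\lambda)^{-1/2}u^{-3/2}$ and $1-p=2\epsilon/(1+\epsilon)$. These give $\E[T\mid T\le\tau]\sim1/(2\pi\lambda\epsilon)$ as $\epsilon\to0$. In comparison, \LP{} with a finite buffer has $\epsilon=1/(2B+1)$. The conditional duration of gambler's ruin gives it $\E[T\mid T<\infty]=1/(6\lambda\epsilon)$. In this regime, then, tuning the buffer size alone comes within a factor $\pi/3$ of the work conserving optimum.

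\section{Summary}
We have determined the throughput and fidelity frontier of a teleportation or repeater node over all causal work conserving policies. It is attained by \LP{} with two fixed cutoffs, for any buffer sizes and any convex decay. The cutoffs follow from a balance condition between the buffers. Idling can do better, but only within the factors of Theorem~\ref{th:all}.

\subsection{Future Work}
The exact frontier with idling remains open, and we do not know whether the constants in Theorem~\ref{th:all} are sharp. A second direction is hardware whose generation rate falls as its own memories fill, as in \cite{MLB}. In the absence of latencies, such a node can be simulated in our model by discarding arrivals at random. Our frontier is then an upper bound, but it need not be attainable. Longer chains and nonconvex decay, such as Gaussian dephasing, also need further ideas.

\appendix

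We ignore the null event that two arrivals coincide. Fix a sample path, a type $i$ and a bounded closed interval $I$. A \emph{schedule} in $I$ is a set of pairs $(a,d)$, with $a<d$ in $I$, such that
\begin{itemize}
\item $a$ is a type $i$ arrival and $d$ is a type $j$ arrival,
\item no arrival is used twice, and
\item no point lies in more than $B_i$ of the intervals $[a,d)$.
\end{itemize}

\begin{lemma}\label{lem:path}
For every schedule $M$ in $I$ and every $\phi\in\Cc$,
\[
\sum_{(a,d)\in M}\phi(d-a)\le\sum_{a\in I,\ T_a<\infty}\phi(T_a),
\]
where the right side runs over type $i$ arrivals.
\end{lemma}

\emph{Proof.} Run a stack on $I$, starting empty. Each type $i$ arrival goes on top, and the bottom element is dropped if the size would exceed $B_i$. Each type $j$ arrival is paired with the top element, if there is one, and removes it. The resulting schedule $L$ consists of the pairs $(a,a+T_a)$ with both ends in $I$. Since $\phi\ge0$, it suffices to show that $L$ maximizes the left side.

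We go through the type $j$ arrivals $d$ in order. Suppose an optimal schedule $M$ agrees with $L$ on all type $j$ arrivals before $d$, and call the pairs that end before $d$ \emph{settled}. Let $U$ be the set of type $i$ arrivals in $I$ before $d$ that are in no settled pair. Then $M$ can pair $d$ only with an element of $U$. We find an optimal schedule that also agrees with $L$ at $d$.

Suppose first that the stack is empty just before $d$, so that $L$ leaves $d$ unpaired. Every element of $U$ has been dropped. If $U$ is not empty, let $s$ be the time of the last drop before $d$. The $B_i$ elements in the stack just after $s$ all belong to settled pairs, and their intervals contain $s$. Every $a\in U$ has $a<s$, so a pair $(a,d)$ would exceed the capacity at $s$. Hence $M$ also leaves $d$ unpaired.

Otherwise, let $a$ be the top of the stack. Dropped elements are older than those in the stack, so $a=\max U$. If $(a,d)\notin M$, there are three cases.
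\begin{enumerate}
\item \textbf{Both $a$ and $d$ are used.} Then $M$ contains $(a',d)$ and $(a,d')$ with $a'<a<d<d'$. Replace them by $(a,d)$ and $(a',d')$. The number of intervals over each point is unchanged. By convexity,
\[
\phi(d-a)+\phi(d'-a')\ge\phi(d-a')+\phi(d'-a).
\]
\item \textbf{Exactly one is used.} The interval of that pair contains $[a,d)$. Replace the pair by $(a,d)$. This respects the capacity and does not lower the value, as $\phi$ is nonincreasing.
\item \textbf{Neither is used.} Suppose the interval of an unsettled pair $(a',d')$ meets $[a,d)$. Then $a'\in U$, so $a'<a$ and $d'>d$, and we replace that pair by $(a,d)$ as in case 2. If there is no such pair, add $(a,d)$. All pairs over $[a,d)$ then belong to $L$, so the capacity is respected. The value does not fall, as $\phi\ge0$.
\end{enumerate}
No settled pair is changed. After the last type $j$ arrival we have $M=L$. \done

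\begin{lemma}\label{lem:key}
Every $\pi\in\Pwc$ satisfies \eqref{eq:key} at every horizon. Every $\pi\in\Pall$ satisfies
\begin{equation}\label{eq:weak}
\int\phi\,d\nu_i\le\lambda_i\int_0^\infty\phi\,h_i,\qquad\phi\in\Cc .
\end{equation}
\end{lemma}

\emph{Proof.} Under any policy, the type $i$ matches made by time $t$ form a schedule in $[0,t]$. The right side of Lemma~\ref{lem:path} does not depend on the policy and has mean $\lambda_it\int\phi\,h_i$. This proves \eqref{eq:weak}.

Now let $\pi\in\Pwc$. Take the union of the closed intervals $[a,d]$ over these matches, and let $I$ be one of its connected components. We claim that every type $i$ arrival $s\in I$ belongs to $S_i$. This is clear if $s$ is the first member of one of the matches. Otherwise $a<s<d$ for one of them. Buffer $i$ is then nonempty on $[a,s)$, so buffer $j$ is empty there and $s$ cannot be matched on arrival.

Apply Lemma~\ref{lem:path} to each component and add. The components are disjoint and $\phi\ge0$, so
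\[
\sum_{(a,d)}\phi(d-a)\le\sum_{a\in S_i,\ T_a<\infty}\phi(T_a).
\]
Taking expectations and using \eqref{eq:wald} gives \eqref{eq:key}. \done

\textbf{Proof of Theorem~\ref{th:dom}.} We use only that $\nu_r,\nu_e$ are measures satisfying \eqref{eq:key} with $R_r+R_e<\lambda_{\min}$. Put $x_i=\lambda_i-R_j$ and $p_i=R_i/x_i$. Since $x_i>R_i$, we have $p_i<1$. Taking $\phi=1$ in \eqref{eq:key} gives $p_i\le P_i$, so there is $\tau_i\in[0,\infty]$ with $H_i(\tau_i)=p_i$.

The $x_i$ solve the equations $x_i=\lambda_i-p_jx_j$, so they agree with \eqref{eq:x}. By Proposition~\ref{prop:perf}, $\Lc(\tau_r,\tau_e)$ has rates $x_ip_i=R_i$.

Let $\phi\in\Cc$ and $y=\phi(\tau_i)$, taking the limit if $\tau_i=\infty$. The function $(\phi-y)^+$ belongs to $\Cc$. It equals $\phi-y$ before $\tau_i$ and vanishes afterwards. Therefore
\begin{align*}
\int\phi\,d\nu_i&\le yR_i+\int(\phi-y)^+\,d\nu_i\\
&\le yx_ip_i+x_i\int_0^{\tau_i}(\phi-y)\,h_i\\
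&=x_i\int_0^{\tau_i}\phi\,h_i=\int\phi\,d\nu_i^\Lc .
\end{align*}
Taking $\phi=F_i$ and using \eqref{eq:RF} gives the fidelity bound. \done

\textbf{Proof of Theorem~\ref{th:front}.} Fix $v\in V$ and write $\tau_i=\tau_i(v)$. We have $p_rp_e<1$, because both cutoffs are finite if the node is critical. If $v\ge\psi_i(\infty)$, put $y_i=F_i(\tau_i)$. If $v<\psi_i(\infty)$, then $P_i<1$ by the choice of $v_0$, and we put
\[
y_i=F_i(\infty)-\frac{\psi_i(\infty)-v}{1-P_i}.
\]
In both cases $F_i(u)>y_i$ exactly when $u<\tau_i$. The definition of $\psi_i$ gives
\[
c_i:=\int_0^\infty(F_i-y_i)^+h_i=\int_0^{\tau_i}(F_i-y_i)\,h_i=v-y_i .
\]
Set $\theta=y_r+y_e-v$, so that $y_i=\theta+c_j$. For $\pi\in\Pwc$, apply \eqref{eq:key} to $(F_i-y_i)^+\in\Cc$. Together with \eqref{eq:RF}, this yields
\begin{align}
R(\bar F-\theta)&=\sum_i\Big[c_jR_i+\int(F_i-y_i)\,d\nu_i\Big]\nonumber\\
&\le\sum_i\big[c_jR_i+(\lambda_i-R_j)c_i\big]\nonumber\\
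&=\lambda_rc_r+\lambda_ec_e .\label{eq:dual}
\end{align}
The bound holds at every horizon and hence at limit points. By Proposition~\ref{prop:perf}, $\Lc(\tau_r,\tau_e)$ attains equality in the limit. Thus
\[
R(\bar F-\theta)\le R(v)(\bar F(v)-\theta),
\]
and the right side is nonnegative. If $R\ge R(v)>0$, it follows that $\bar F\le\bar F(v)$.

It remains to find the range of
\[
R(v)=\frac{\lambda_rp_r(1-p_e)+\lambda_ep_e(1-p_r)}{1-p_rp_e}.
\]
Each $p_i$ is continuous in $v$ and tends to $0$ as $v\to F_0$. So $R(v)$ is continuous on $V$ and tends to $0$. There are three cases at the other end.
\begin{enumerate}
\item If $P_r,P_e<1$, both cutoffs are infinite at $v_0$, so $R(v_0)=R_{\max}$.
\item If $P_i=1>P_j$, then $p_i=1$ at $v_0$, so $R(v_0)=\lambda_i=R_{\max}$.
\item If the node is critical with common rate $\lambda$, then $R_{\max}=\lambda$ and
\[
\lambda-R(v)=\lambda\frac{(1-p_r)(1-p_e)}{1-p_rp_e}\le\lambda\min_i(1-p_i).
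\]
This tends to $0$ as $v\downarrow v_0$.
\end{enumerate}
The intermediate value theorem completes the proof. \done

\begin{lemma}\label{lem:window}
Fix a sample path, a time window and any policy. The number of its matches with both arrivals in the window is at most the number made in the window by \LP{} started empty at its left end.
\end{lemma}

\emph{Proof.} Let $A_i'(s)$ count the type $i$ arrivals up to time $s$ that belong to these matches. At most $B_i$ intervals of type $i$ matches contain $s$, so $A_i'\le A_j'+B_i$. For \LP, let $A_i(s)$ be the number of type $i$ arrivals in the window up to $s$, minus the number of type $i$ pushouts. Then buffer $i$ holds $(A_i-A_j)^+$ qubits, and the number of matches is $\min\{A_r,A_e\}$.

We show by induction over arrivals that $A_i'\le A_i$ for both types. A type $i$ arrival raises $A_i'$ by at most one. It raises $A_i$ by one unless buffer $i$ is full. If the buffer is full, then after the arrival
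\[
A_i'\le A_j'+B_i\le A_j+B_i=A_i .
\]
At the end of the window, $A_r'$ and $A_e'$ both equal the number of matches being counted. \done

\textbf{Proof of Theorem~\ref{th:all}(a).} Since $R_j\le R$ and $\lambda_i\ge\lambda_{\min}$, we have $\kappa\lambda_i\le\lambda_i-\kappa R_j$. By \eqref{eq:weak}, the measures $\kappa\nu_r,\kappa\nu_e$ satisfy \eqref{eq:key}, and their total mass is $\kappa R<\lambda_{\min}$. The proof of Theorem~\ref{th:dom} gives a cutoff policy with throughput $\kappa R$ and
\[
\kappa R\,\bar F^\Lc\ge\kappa\sum_i\int F_i\,d\nu_i\ge\kappa R\,\bar F^\pi(t).
\]
At a symmetric node, first replace both measures by $(\nu_r+\nu_e)/2$. This preserves \eqref{eq:weak} and the right side of \eqref{eq:RF}. Now $R_j=R/2$, and the same argument applies with $\kappa=2\lambda/(2\lambda+R)$. \done

\textbf{Proof of Theorem~\ref{th:all}(b).} Let $t_n\to\infty$ be horizons along which the limit $(R,\bar F)$ is attained, and let $\nu^n=\nu_r+\nu_e$ at horizon $t_n$. Lemma~\ref{lem:window} gives $R\le R_{\max}$, so $p$ and $\tau$ in \eqref{eq:sym} are well defined. Let $J(w)$ be the expected number of matches made by \LP{} in $[0,w]$. Define
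\[
K(w)=Rw-J(w),\qquad\bar K(w)=\sup_{0\le w'\le w}K(w')\ge0 .
\]

We first bound $\pi$. A match with gap $u$ lies inside $[s,s+w]$ for a set of $s$ of length $(w-u)^+$. If it is made by time $t_n$, this set lies in $[-w,t_n]$. By Lemma~\ref{lem:window} and stationarity of the arrivals, each window contains at most $J(w)$ matches on average. Integrating over $s$ gives
\[
t_n\int(w-u)^+\,\nu^n(du)\le(t_n+w)J(w).
\]
Since $\min\{u,w\}=w-(w-u)^+$, and since $\min\{u,w\}$ is nondecreasing in $w$, we get
\begin{equation}\label{eq:lower}
\liminf_n\int\min\{u,w\}\,\nu^n(du)\ge\bar K(w).
\end{equation}

We next bound the cutoff policy. Under \LP, the expected number of arrivals in $[0,w]$ that are not matched on arrival is
\[
X(w)=2\lambda w-J(w)=(2\lambda-R)w+K(w).
\]
Each such arrival $a$ is matched at time $a+T_a$ when $T_a$ is finite, and $T_a$ is independent of the history up to $a$. Hence
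\begin{align*}
J(w)&=\int_0^wX(w-u)h(u)\,du\\
&=(2\lambda-R)\int_0^wH+\int_0^wK(w-u)h(u)\,du .
\end{align*}
Let $W$ have density $h/p$ on $(0,\tau)$, so that $F^*(R)=\E f(W)$. Recall that $R=(2\lambda-R)p$. For $w\le\tau$,
\begin{align}
R\,\E\min\{W,w\}&=Rw-(2\lambda-R)\int_0^wH\nonumber\\
&=K(w)+\int_0^wK(w-u)h(u)\,du\nonumber\\
&\le(1+p)\bar K(w).\label{eq:upper}
\end{align}
The inequality extends to $w>\tau$, where the left side is constant and $\bar K$ is nondecreasing.

Finally, $f$ is bounded, continuous, convex and decreasing. Its second derivative is therefore a nonnegative measure $\mu$ on $(0,\infty)$ with
\[
F_0-f(u)=\int\min\{u,w\}\,\mu(dw).
\]
By \eqref{eq:RF}, Tonelli's theorem, Fatou's lemma and \eqref{eq:lower},
\[
R(F_0-\bar F)\ge\int\bar K\,d\mu .
\]
Integrating \eqref{eq:upper} against $\mu$ gives
\[
R(F_0-F^*(R))\le(1+p)\int\bar K\,d\mu .
\]
Since $1+p=2\lambda/(2\lambda-R)$, the result follows. \done

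\end{document}
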